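# Re-entrant transitions and sharp inequalities for charged rotating quantum black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the canonical ensemble of charged and rotating quantum BTZ black holes analytically, for arbitrary charge, spin and backreaction $\nu$. Our tool is a variational mass formula, which reduces the ensemble to a Landau function of one variable. The neutral-static black hole has a re-entrant phase transition only for $\nu>3\sqrt3$, and charge or rotation has been reported to remove it. We prove that either one instead extends it to every $\nu>0$: for an open set of charges, heating produces a first-order transition from small to large black holes and then a zeroth-order transition back. What charge and rotation remove is the isolated critical point at $\nu=1$. We also show that regular rotating black holes have critical points, and that the charged-static family has exactly one for each $\nu$, with mean-field exponents. Finally, for the whole family we prove the quantum Penrose inequality with angular momentum and the quantum reverse isoperimetric inequality, which had been tested numerically, and we strengthen both to sharp bounds.

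## 1 Introduction

Black holes localized on a brane in AdS$_4$ [1] solve a three-dimensional semiclassical theory to all orders in the backreaction of its conformal matter [2]. The basic example is the quantum BTZ black hole [3]. It was given electric charge in [4, 5], and Bhattacharya, Hennigar, Mann and Zhang [6] studied the solution with both charge and rotation. Its thermodynamics has since been derived from the Euclidean action [7], extending [8]. The strength of the backreaction is measured by $\nu=\ell/\ell_3$, where $\ell$ is the inverse acceleration of the brane and $\ell_3$ is its curvature radius.

The neutral-static black hole has two unusual thermal properties. First, for $\nu>3\sqrt3$, heating takes the system from thermal AdS to the black hole by a first-order transition, and back by a zeroth-order one [9]. Such a return to a macroscopically similar state is called re-entrant (see [10] for a classical example). Second, there is an isolated critical point at $\nu=1$ whose exponents are not those of mean-field theory [6, 11, 12].

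Less is known at nonzero charge $Q$ or spin $J$, because the thermodynamic quantities are lengthy implicit functions. Ref. [6] argued perturbatively that small $Q$ or $J$ destroys the isolated critical point, and concluded that the re-entrant transitions are removed. It also located new critical points numerically, but regarded the rotating ones as formal solutions with closed timelike curves. Ref. [12] concluded that no transition occurs at small nonzero $J$. Both works leave out the rotating solutions with $\kappa=+1$.

In section 2 we show that those solutions are regular, and we derive a mass formula for the whole family. It extends the Christodoulou–Ruffini formula [13] and its AdS version [14] to a brane with tension. In section 3 we use it to construct an off-shell free energy, in the spirit of [15, 16], and prove our main result: charge or rotation produces re-entrant transitions for every $\nu>0$. This includes the regime $\nu\ll1$, in which the three-dimensional effective theory applies. We then confirm that the isolated critical point disappears, and determine the charged-static critical point exactly.

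Quantum versions of the Penrose inequality [17] and of the reverse isoperimetric inequality [18] were proposed for three dimensions in [19], and checked there for charge and rotation separately. Ref. [6] tested them numerically with both present. It also conjectured a Penrose inequality with angular momentum, whose stronger form it left open for $\kappa=+1$. In section 4 we prove these statements for the whole family and find sharp versions. Section 5 discusses the results and their limits.

We follow the conventions of [3, 6]. Subscripts that are variables denote partial derivatives.

## 2 Quantum black holes with charge and rotation

### 2.1 Solution and regularity

The bulk geometry is the AdS C-metric

$$
ds^2=\frac{\ell^2}{(\ell+xr)^2}\left[-\frac{H}{\Sigma}(dt+ax^2d\phi)^2+\frac{\Sigma}{H}dr^2+r^2\left(\frac{\Sigma}{G}dx^2+\frac{G}{\Sigma}\Big(d\phi-\frac{a}{r^2}dt\Big)^2\right)\right],
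$$

where $\Sigma=1+a^2x^2/r^2$ and

$$
H=\frac{r^2}{\ell_3^2}+\kappa-\frac{\mu\ell}{r}+\frac{a^2+q^2\ell^2}{r^2},\qquad G=1-\kappa x^2-\mu x^3+\Big(\frac{a^2}{\ell_3^2}-q^2\Big)x^4 .
$$

The brane lies at $x=0$. One keeps $0\le x\le x_1$, where $x_1$ is the first positive root of $G$, and smoothness of the axis fixes the period $2\pi\Delta$ of $\phi$, with $\Delta=2/|G'(x_1)|$. We define

$$
\rho=\frac{x_1r}{\ell_3},\quad \bar x=\frac{x}{x_1},\quad \bar a=\frac{ax_1^2}{\ell_3},\quad \chi=qx_1^2,\quad n=\mu x_1^3+\chi^2 .
$$

Then $G(x_1)=0$ reads $\kappa x_1^2=1+\bar a^2-n$, so $(n,\bar a,\chi)$ covers all signs of $\kappa$ smoothly. The metric functions become

$$
G=(1-\bar x^2)(1-\bar a^2\bar x^2)+\bar x^2(1-\bar x)(n+\chi^2\bar x), \tag{2.1}
$$

$$
P(\rho)\equiv x_1^2\rho^2H=(\rho^2+1)(\rho^2+\bar a^2)-(\rho+\nu)(n\rho-\nu\chi^2). \tag{2.2}
$$

We also set

$$
\bar\Delta\equiv\frac{\Delta}{x_1}=\frac{2}{2(1-\bar a^2)+n+\chi^2},\qquad \xi=\bar\Delta(1-\bar a^2),\qquad I=\bar\Delta^2n . \tag{2.3}
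$$

By a *black hole* we mean a solution with $\nu>0$ and $\bar a^2<1$ for which $P$ has a positive root. The horizon condition can be written as

$$
n=N(\rho)\equiv\frac{\rho^2+\bar a^2}{\rho+\nu}\Big(\rho+\frac1\rho\Big)+\frac{\nu\chi^2}{\rho}. \tag{2.4}
$$

Hence $n>0$, and $G>0$ on $0\le\bar x<1$ as required. By Descartes' rule, $P$ has at most two positive roots. The larger, $\rho_+$, is the outer horizon.

There are no closed timelike curves in $\rho>\rho_+$, whatever the sign of $\kappa$. In that region $n\rho>\nu\chi^2$, so $P\le(\rho^2+1)(\rho^2+\bar a^2)$. The axial Killing vector is proportional to $\partial_\phi-\bar a\ell_3\partial_t$, and its norm is a positive multiple of

$$
G(\rho^2+\bar a^2)^2-\bar a^2(1-\bar x^2)^2P\ \ge\ (1-\bar a^2)(1-\bar x^2)(\rho^2+\bar a^2)(\rho^2+\bar a^2\bar x^2).
$$

This is positive off the axis, so the canonical time coordinate has timelike gradient. The rotation parameter $\alpha$ of [3, 6] is imaginary for $\kappa=+1$ only because its definition contains $\sqrt{-\kappa}$. The metric and $J$ remain real.

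Refs. [6, 7] also take $\mu\ge0$. Regularity does not require this, and we do not impose it. Appendix A shows that our main conclusion holds with either convention.

### 2.2 Thermodynamic quantities and the mass formula

Let $\mathcal G_3=G_4/2\ell$. In dimensionless form, the thermodynamic quantities of [6, 7] are

$$
\begin{aligned}
E&\equiv8\mathcal G_3M=I(1+\bar a^2)-\xi^2, & j&\equiv\frac{8\mathcal G_3J}{\ell_3}=2\bar aI,\qquad e\equiv\frac{g_4Q}{2\ell}\sqrt{\frac{G_4}{\pi}}=\bar\Delta\chi,\\
s&\equiv\frac{2\mathcal G_3S_{\rm gen}}{\pi\ell_3}=\bar\Delta\,\frac{\rho^2+\bar a^2}{\rho+\nu}, & \theta&\equiv2\pi\ell_3T=\frac{\xi P'(\rho)}{2(\rho^2+\bar a^2)},
\end{aligned} \tag{2.5}
$$

evaluated at $\rho=\rho_+$. Here $g_4$ is the bulk gauge coupling. We trade $(\rho,\bar a)$ for $w>0$ and $|\psi|<\pi/2$ through

$$
w^2=\frac{1-\bar a^2}{\rho^2+\bar a^2},\qquad k\equiv\cos\psi=w\rho,\qquad \sin\psi=\bar a\sqrt{1+w^2}.
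$$

Without rotation, $k=1$ and $w$ is the usual variable $z=1/\rho_+$. Now define

$$
\begin{aligned}
\mathcal E&=As^2-2\nu w^2s+2\nu kwe^2+j\sqrt{1+w^2}\,\sin\psi,\\
A&=k^2-(1-k^2)w^2+2\nu kw(1+w^2)+\nu^2w^4 .
\end{aligned} \tag{2.6}
$$

*The horizons with given $(s,j,e,\nu)$ are exactly the stationary points of $\mathcal E$ with respect to $(w,\psi)$. At such a point*

$$
E=\mathcal E,\qquad \theta=\tfrac12\mathcal E_s=As-\nu w^2 . \tag{2.7}
$$

To show this, note that the formula for $s$ and the horizon condition (2.4) become

$$
\xi=sw(k+\nu w),\qquad I=\frac{s^2(1+w^2)(k+\nu w)+\nu we^2}{k}. \tag{2.8}
$$

The only remaining relation is the first of (2.3), that is, $2\xi+(I+e^2)/\bar\Delta=2$. It becomes

$$
\Psi\equiv2sw(k+\nu w)+\Big(\frac kw+\frac wk\Big)\Big(s+\frac{e^2}{s(1+w^2)}\Big)=2 . \tag{2.9}
$$

With $\xi$ and $I$ given by (2.8), differentiation gives $\mathcal E_\psi=k\sqrt{1+w^2}\,(j-2\bar aI)$. When this vanishes, direct expansion gives

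$$
\mathcal E_w=2\nu ws(\Psi-2),\qquad \mathcal E-\big[I(1+\bar a^2)-\xi^2\big]=\nu w^2s(\Psi-2). \tag{2.10}
$$

This proves the correspondence and $E=\mathcal E$. For the temperature, $P'=\rho(\rho+\nu)N'$ at a root, so

$$
\theta=s(k+\nu w)\Big[k(1+w^2)-\frac{w^2}{k}\Big]+\frac{\nu w^2}{2}\Big(\frac kw+\frac wk\Big)\Big(s-\frac{e^2}{s(1+w^2)}\Big).
$$

Eliminating $e^2$ with (2.9) gives (2.7).

The derivation applies to either root of $P$. The first law at fixed charges, $dE=2\theta\,ds$, therefore holds at the outer horizon ($\theta\ge0$) and at the inner horizon ($\theta\le0$).

The stationary point in $\psi$ is a global maximum. In terms of $\omega=\sqrt{1+w^2}\sin\psi$, which equals $\ell_3\Omega_H$ on shell,

$$
\mathcal E=\omega j+s^2(1-\omega^2)+2\nu kw\big[s^2(1+w^2)+e^2\big]+(1-\nu w^2s)^2-1, \tag{2.11}
$$

with $k=\sqrt{1-\omega^2/(1+w^2)}$. This is strictly concave in $\omega$. We write $\mathcal U(s,w)=\max_\psi\mathcal E$. The maximizer $k(s,w)$ solves

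$$
|j|=2\sqrt{1-k^2}\left[s^2\sqrt{1+w^2}\Big(1+\frac{\nu w}{k}\Big)+\frac{\nu e^2w}{k\sqrt{1+w^2}}\right], \tag{2.12}
$$

so it is nondecreasing in both $s$ and $w$.

From now on we abbreviate

$$
p=\nu w,\qquad m=\nu w^3,
$$

and call the pair $(j,e)$ the charges. Two elementary properties will be used repeatedly.

*Compactness.* Equation (2.9) gives $\xi<1$, $s<1$ and $sk<2w$. Also $I<2\bar\Delta<2(1+w^{-2})$. With (2.7) and (2.8), these imply

$$
\theta<2w+2p+2m+pm,\qquad |j|<\frac{4(1+w^{-2})}{w},\qquad e^2<\frac{2(1+w^{-2})}{\nu w}. \tag{2.13}
$$

Thus $w$ and $\theta$ are bounded when the charges stay away from $(0,0)$, and $w$ stays away from zero when $\theta$ does.

*Persistence.* From (2.3) and (2.5),

$$
j=2\bar aI,\qquad I=\frac{2\xi(1-\xi)}{1-\bar a^2}-e^2 . \tag{2.14}
$$

Since $\partial j/\partial\bar a\ge2I>0$, the variables $(\xi,j,e)$ are local coordinates on the space of solutions. When $\theta>0$ the root $\rho_+$ is simple, so the black hole deforms analytically under any small change of them.

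## 3 Phase transitions and criticality

We work in the canonical ensemble of [6], where $T$, $Q$, $J$ and the couplings of the theory are fixed. An *equilibrium state* is a black hole with the least free energy $F=E-2\theta s$ among those with the given $(\theta,j,e,\nu)$.

### 3.1 Landau function

Eliminating $s$ and $\psi$ from $\mathcal E-2\theta s$ gives, for $\theta>-\nu w^2$,

$$
\mathcal F(w,\theta)=\max_{\psi:\,A>0}\left\{j\sqrt{1+w^2}\sin\psi+2\nu kwe^2-\frac{(\theta+\nu w^2)^2}{A}\right\}. \tag{3.1}
$$

Both $A$ and $k$ are concave in $\omega$, so the expression in braces has negative second derivative in $\omega$. At each end of the allowed range it either tends to $-\infty$ or falls with infinite slope. The maximum is therefore unique, interior and nondegenerate, and $\mathcal F$ is analytic.

By (2.7), the black holes at temperature $\theta\ge0$ are the solutions of $\mathcal F_w=0$, and $F=\mathcal F$ there. For nonzero charges $\mathcal F\to+\infty$ as $w\to\infty$, as one sees by taking $\psi=\pm\pi/4$. A local maximum is then always followed by a lower minimum, so equilibrium states have $\mathcal F_{ww}\ge0$. A hottest black hole with given charges has $\mathcal F_{ww}=0$, by the implicit function theorem.

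In terms of $\mathcal U$,

$$
\mathcal F_{ww}=\mathcal U_{ww}-\frac{\mathcal U_{sw}^2}{\mathcal U_{ss}},\qquad \mathcal F_{w\theta}=\frac{2\,\mathcal U_{sw}}{\mathcal U_{ss}},\qquad \mathcal U_{ss}\ge2A>0 . \tag{3.2}
$$

To estimate these, define the following, with $A$ differentiated at fixed $k$:

$$
\begin{aligned}
L&\equiv wA_w-\frac{2\nu w^2}{s}=\frac{2\theta}{s}+2(m-k)(k+p),\\
C&\equiv\tfrac12w^2A_{ww}-\frac{2\nu w^2}{s}=L+(1-k^2)w^2+2p(m-k).
\end{aligned} \tag{3.3}
$$

Then $\mathcal E_{ss}=2A$, $\mathcal E_{sw}=2sL/w$ and $\mathcal E_{ww}\ge2s^2C/w^2$, the last because $j\sin\psi\ge0$. It follows that

$$
\mathcal U_{sw}\ge\frac{2sL}{w},\qquad \mathcal F_{ww}\ge\frac{2s^2}{w^2A}\,(AC-L^2). \tag{3.4}
$$

The first inequality holds because $A$ increases with $k$ and $k(s,w)$ is nondecreasing in $w$. The second holds because freezing $\psi$ in (3.1) gives a function that touches $\mathcal F$ from below. Both are equalities when $j=0$. For a black hole, (2.9) also gives

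$$
A-L=(1-k^2)w^2+m\Big(\frac1k-k\Big)+\Big(kp+\frac mk\Big)\frac{e^2}{s^2(1+w^2)}-(m-k)(k+p). \tag{3.5}
$$

The value

$$
w_b=\nu^{-1/3},
$$

at which $m=1$, is a barrier that the spinodal points $\mathcal F_{ww}=0$ cannot cross. The precise statements are as follows.

**(i)** *A black hole with $\theta>0$ and $w\ge w_b$ has $C\ge L>0$, $\mathcal F_{w\theta}>0$ and $\xi>1/3$.*

The first two claims follow from (3.2)–(3.4), since $m\ge1\ge k$. For the third, $\theta>0$ means $s>\nu w^2/A$, so $\xi>m(k+p)/A$. Also $A\le k^2+2kp+2km+pm\le3m(k+p)$.

**(ii)** *A black hole with $\theta>0$, $w=w_b$ and nonzero charges has $\mathcal F_{ww}>0$.*

Put $d=p(1-k)$. At $m=1$, (3.3) gives $L>2d$ and $C\ge L+2d$. Since $1/k-k\ge k(1-k)$, (3.5) gives $A>L-d$, with strict inequality because $k<1$ or $e\ne0$. Hence

$$
AC>(L-d)(L+2d)=L^2+d(L-2d)\ge L^2 .
$$

**(iii)** *Take a sequence of black holes with $\theta>0$, $w\ge w_b$ and $\mathcal F_{ww}\le0$, whose charges have a nonzero limit. Then a subsequence converges to a black hole with $\theta>0$ and $w>w_b$.*

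By compactness and (ii), we need only exclude a limit with $\theta=0$. Along the sequence $AC\le L^2$ and $C\ge L>0$, so $L\ge A$. The limit therefore has $L>0$ and $\mathcal F_{w\theta}>0$.

Suppose it is extremal. Increase $\rho_+$ at fixed $(\bar a,\chi)$, with $n=N(\rho_+)$. Since $N'=0$ at a double root, the charges are unchanged to first order. Clearly $dw<0$, and $d\theta>0$ because $\rho^2P''=6\rho^4+2P(0)>0$ at a double root. Then $\mathcal F_{ww}dw+\mathcal F_{w\theta}d\theta=0$ forces $\mathcal F_{ww}>0$, a contradiction.

### 3.2 Branches at fixed charge and spin

Fix $\nu$. Let $\mathcal S$ be the set of nonzero charges for which black holes with $\theta>0$ exist and all the hottest ones have $w>w_b$. For such charges we need the following description of the competing states.

**(iv)** *The black holes with $\theta>0$ form one curve, parametrized by $\xi$, whose upper end is extremal. Those with $ds/d\xi\le0$ form a final segment of it, which we call the lower branch. Along this branch $E$ and $s$ strictly decrease and $w$ strictly increases. It contains every such black hole with $w\ge w_b$, and every equilibrium state.*

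We first find the sign of $dE/d\xi$. By symmetry take $j\ge0$. If $j>0$, (2.14) determines a unique $\bar a\in(0,1)$ for each $\xi\in(0,1)$. If $j=0$, then $\bar a=0$ and $\xi$ ranges over the interval where $I>0$. Define

$$
u=\frac{\chi^2}{n},\qquad h=\frac{1+\bar a^2+2\bar a^2u}{1-\bar a^2}\ge1,\qquad \Gamma=(2+h)\xi-1 .
$$

Differentiating (2.14) and (2.5) gives

$$
\frac{d\bar a}{d\xi}=-\frac{\bar a(1+u)(1-2\xi)}{h\,\xi(1-\xi)},\qquad \frac{dE}{d\xi}=-\frac{2\Gamma}{h}.
$$

We claim that, on black holes, $\Gamma$ has the sign of $\xi-\xi_f$ for some $\xi_f\in[0,1/3]$. This is immediate for $j=0$, and $\Gamma>0$ whenever $\xi>1/3$. For $j>0$ we have $u=2\bar ae^2/j$, and at a zero of $\Gamma$

$$
\frac{d\Gamma}{d\xi}=\frac{3(1-\bar a^2u^2)}{1+\bar a^2u}.
$$

The product $\bar au$ is nonincreasing for $\xi\le1/2$. The condition $\bar au<1$ therefore selects a final part of that range, on which $\Gamma$ can only cross zero upwards.

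It remains to show that black holes with $\bar au\ge1$ have $\Gamma<0$. By (2.3), $\Gamma\ge0$ is equivalent to $n(1+u)\le4(1+\bar a^2u)$. Together with $\bar au\ge1$, this gives $n\le4\bar a$ and $\chi^2>n$. But then

$$
P=(\rho^2-\bar a)^2+\big[(1+\bar a)^2-n\big]\rho^2+\nu(\chi^2-n)\rho+\nu^2\chi^2 \tag{3.6}
$$

has no positive root. This proves the claim.

Next we show that the curve is connected. Since $P(0)>0$, a black hole with $\theta>0$ has an inner horizon, and the horizons can disappear only by merging. Move $\xi$ towards $\xi_f$. Then $E$ increases, and the first laws at the two horizons give

$$
d(s_+-s_-)=\tfrac12\big(\theta_+^{-1}-\theta_-^{-1}\big)dE>0 .
$$

A merger would thus require $s_+-s_-$ to reach zero from below. However, $(\rho^2+\bar a^2)/(\rho+\nu)$ has positive derivative at a double root. This is clear for $\rho\ge1$, and follows from $N'=0$ in (2.4) for $\rho<1$. So $s_+>s_-$ near a merger, and none occurs.

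The black holes with $\theta>0$ therefore fill an interval of $\xi$. At the top of the range of $\xi$, $n\to0$ while $P(0)$ stays away from zero, so no horizon exists there. The interval must end earlier, on an extremal black hole. By the first law, the lower branch is the part with $\xi\ge\xi_f$, and by (i) it contains all states with $w\ge w_b$. The function $\xi=sw(k(s,w)+\nu w)$ has positive derivatives in $s$ and $w$, so $dw/d\xi>0$ on this branch.

Finally we locate the equilibrium states. The curve is the zero set of $\mathcal U_w=2\nu ws(\Psi-2)$. Under $(s,e,j)\to(\lambda s,\lambda e,\lambda^2j)$, $k$ is unchanged and $\Psi\to\lambda\Psi$. So on the curve, $\mathcal U_w$ has nonzero gradient in $(s,w,j,e)$. If its $s$ and $w$ derivatives both vanished, persistence would force the other two to vanish as well. Hence

$$
\Big(\frac{ds}{d\xi},\frac{dw}{d\xi}\Big)=c\,(-\mathcal U_{ww},\ \mathcal U_{sw}),
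$$

with $c$ continuous and nowhere zero. At a hottest black hole both $dw/d\xi$ and $\mathcal U_{sw}$ are positive, so $c>0$. An equilibrium state has $\mathcal U_{ww}\ge\mathcal F_{ww}\ge0$, and therefore lies on the lower branch.

### 3.3 Re-entrant phase transitions

For charges in $\mathcal S$, let $\theta_*$ be the maximum temperature and $w_*$ the least $w$ at which it is attained. Let $E_*$ and $s_*$ be the mass and entropy there. We call a black hole *small* if $w\ge w_*$, and *large* otherwise. By (iv), the small black holes form a connected family running from the extremal state to the hottest one. Every large equilibrium state has greater mass and entropy than all of them.

Our main result is the following.

> *For every $\nu>0$ there is an open set $\mathcal R$ in the $(j,e)$ plane that meets every continuous path from the origin to infinity. For charges in $\mathcal R$ there are temperatures $0<\theta_1<\theta_2<\theta_*$ such that:*
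>
> - *a small black hole is in equilibrium for $\theta<\theta_1$, and again for $\theta_2<\theta\le\theta_*$;*
> - *at $\theta_1$ there is a first-order transition to a large black hole;*
> - *at $\theta_2$ there is a zeroth-order transition from a large black hole to a small one.*
>
> *If $\nu>3\sqrt3$, then $\mathcal R$ contains all sufficiently small nonzero charges.*

In particular, $\mathcal R$ meets both axes, so charge alone and rotation alone each produce re-entrance.

We begin with a criterion. Write $E(s)$ for the mass along the lower branch, $s_0$ for its extremal entropy, and

$$
F_S(\theta)=\min_{s_0\le s\le s_*}\big[E(s)-2\theta s\big],\qquad 0<\theta\le\theta_* .
$$

The bracket has negative slope at $s_0$ and nonnegative slope at $s_*$. So $F_S$ is the least free energy of a small black hole at temperature $\theta$, and it is continuous. The equilibrium free energy satisfies $F_{\rm eq}\le F_S$, and is lower semicontinuous by compactness.

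It is also continuous from the left. Indeed, let an equilibrium state at $\theta$ have entropy $s$, and let $\theta'<\theta$. Minimizing over $[s_0,s]$ in the same way produces a black hole at temperature $\theta'$ with $F\le F_{\rm eq}(\theta)+2s(\theta-\theta')$.

Define $\mathcal R$ to be the set of charges in $\mathcal S$ for which $F_{\rm eq}<F_S$ at some temperature. Let $\theta_1$ and $\theta_2$ be the infimum and supremum of these temperatures. They have the stated properties:

- $\theta_1>0$. Large equilibrium states have $F>E_*-2\theta$, whereas $F_S<E(s_0)<E_*$.
- $\theta_2<\theta_*$. As $\theta\to\theta_*$, large black holes approach $w_*$ from below. By analyticity $d\theta/dw>0$ there. So $\mathcal F_{ww}<0$ by (i), and they are not equilibrium states.
- The transition at $\theta_1$ is first order. Left continuity gives $F_{\rm eq}(\theta_1)=F_S(\theta_1)$, and so $F_{\rm eq}$ is continuous there. Large equilibrium states above $\theta_1$ accumulate on a large state that coexists with the small one and has greater entropy.
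- The transition at $\theta_2$ is zeroth order. Otherwise $F_{\rm eq}(\theta_2)=F_S(\theta_2)$, and there are large equilibrium states with $F<F_S$ at temperatures $\theta_2-\epsilon$ with $\epsilon\to0^+$. They accumulate on a state with entropy $s>s_*$. Integrating $dF=-2s\,d\theta$ along the analytic curve gives $F=F_S(\theta_2)+2s\epsilon+o(\epsilon)$ for them. This contradicts $F_S(\theta_2-\epsilon)\le F_S(\theta_2)+2s_*\epsilon$.

We now locate $\mathcal R$. By persistence and compactness, a limit of hottest black holes is again hottest. It follows that $\mathcal S$ is open and that a limit of small black holes is small, so $\mathcal R$ is open too. By (2.13), $\mathcal S$ is bounded.

The neutral-static black holes have temperature

$$
\theta_0(w)=\frac{w(2+3\nu w+\nu w^3)}{1+3w^2+2\nu w^3}, \tag{3.7}
$$

which is unbounded, whereas (2.13) bounds $\theta$ on $w\le w_b$. By persistence, $\mathcal S$ contains a punctured neighbourhood of the origin, and $\theta_*\to\infty$ as the charges tend to zero. Every path from the origin to infinity therefore leaves $\mathcal S$ at a nonzero boundary point.

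At such a point, (iii) shows that the maximum temperature $\theta_*$ is positive. The point is not in $\mathcal S$, so some hottest black hole has $w=w_1\le w_b$. By (ii), no hottest black hole has $w=w_b$. For $\theta>\theta_*$ there are no black holes, so $\mathcal F_w>0$ for all $w$. Hence $\mathcal F(\cdot,\theta_*)$ is nondecreasing, with positive slope at $w_b$, and

$$
\mathcal F(w_1,\theta_*)<\mathcal F(w_b,\theta_*)\le\mathcal F(w,\theta_*)\qquad\text{for all }w\ge w_b .
$$

The black hole at $w_1$ thus has strictly lower free energy than all those with $w\ge w_b$ at its temperature. By persistence and compactness, this remains true for nearby charges. So all points of $\mathcal S$ near the boundary point lie in $\mathcal R$, and the path meets $\mathcal R$.

For the last statement, let the charges tend to zero. Then $w_*\to\infty$ by (2.13), and $s_*<1/(\nu w_*^2)\to0$. Since $E>-1$, we have $\liminf F_S\ge-1$ at bounded temperature. The neutral-static black hole at $w_b$ has

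$$
F=-\frac{4}{3(1+\nu^{-2/3})},
$$

which is less than $-1$ exactly when $\nu>3\sqrt3$. It persists at small charges, which completes the proof. The small black hole here takes over the role that thermal AdS plays in [9].

The re-entrant region need not be narrow. Appendix A shows that at $j=0$ every charge in the range

$$
\frac{2-\sqrt{2/3}}{5}<|e|<\frac12 \tag{3.8}
$$

lies in $\mathcal R$ once $\nu$ is small enough.

### 3.4 Critical points

A critical point is a black hole with $T>0$ and $\partial T/\partial S=\partial^2T/\partial S^2=0$ at fixed $(j,e,\nu)$. Where $\mathcal F_{w\theta}>0$, the black holes form a graph $\theta(w)$ with slope $-\mathcal F_{ww}/\mathcal F_{w\theta}$, and the condition becomes $\theta'=\theta''=0$.

*No critical point with small nonzero charges lies near the isolated one at $\nu=w=1$.* At $\nu=1$, (3.7) reads

$$
\theta_0=1+\frac{(w-1)^3(w+1)}{1+3w^2+2w^3}.
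$$

So $\theta'(w)$ is strictly convex near $w=1$ for all nearby $(\nu,j,e)$. By (ii) it is negative at $w_b$, and it therefore has no double zero. This confirms the perturbative findings of [6, 12] and extends them to simultaneous charge and spin.

*Every path from the origin to infinity in the $(j,e)$ plane contains nonzero charges with a critical point.* Consider the nonzero charges for which some black hole has $\theta>0$, $w>w_b$ and $\theta'>0$. This set is open and bounded, and by (3.7) it contains a punctured neighbourhood of the origin. At a nonzero boundary point, (iii) provides a black hole with $w>w_b$ and $\theta'\ge0$, while $\theta'\le0$ at all nearby $w$. Hence $\theta'=\theta''=0$ there. By section 2.1 this state is a regular black hole, also when it rotates.

*For $j=0$ and each $\nu>0$ there is exactly one critical point with $e>0$, and it is of mean-field type.* In this case $k=1$, and

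$$
A(\mathcal F-F)=2\nu^3e^2w^5+\nu^2(4e^2-F-1)w^4-2\nu Fw^3+2\nu(2\nu e^2-\theta)w^2+2\nu(e^2-F)w-F-\theta^2 .
$$

At a critical point $\mathcal F_w=\mathcal F_{ww}=\mathcal F_{www}=0$, so this quintic has a fourfold root $w$. Call the fifth root $vw$. Comparing coefficients gives $F=-e^2p^2(6+4v)$, together with

$$
e^{-2}=4+2p(4+v)+p^2(6+4v),\qquad \theta=\nu e^2\big[2+m(4+6v)\big], \tag{3.9}
$$

$$
p^2\big[(1+4v)w^2-(6+4v)\big]=1,\qquad \theta^2=e^2p^2(2mv+6+4v). \tag{3.10}
$$

These equations give the critical locus exactly.

If $v\le-1/4$, the first equation of (3.10) gives $6+4v<0$, and the second gives $\theta^2<0$. So $v>-1/4$, and then $w^2>1$. Eliminating $\theta$ and $e$ leaves

$$
(2mv+6+4v)\big[m^2(1+4v)+2m(4+v)+3w^2\big]-\big[2+m(4+6v)\big]^2=0 .
$$

If $v\ge1$, replacing $w^2$ by $1$ shows that the left side exceeds

$$
8v^2m(m-1)^2+v(2m^3-4m^2+26m+12)-10m^2+32m+14\ \ge\ 10m^3-30m^2+66m+26>0 .
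$$

Thus $-1/4<v<1$, and every critical point has

$$
\mathcal F_{wwww}=\frac{48\nu^3e^2w(1-v)}{A}>0,\qquad m^2=\frac{w^4}{(1+4v)w^2-(6+4v)}\ge\frac{4(6+4v)}{(1+4v)^2}>\frac85 . \tag{3.11}
$$

In particular it lies in $w>w_b$.

To prove uniqueness, fix $w>w_b$. Then $\mathcal F_{ww}$ is independent of $e$ and has the sign of $A[L+2p(m-1)]-L^2$. This expression is concave in $L$, and $L$ increases with $\theta$. At $\theta=0$ it equals

$$
2(m-1)\big[(1+2p)^2+2(1+p)^2+pm\big]>0 .
$$

So $\mathcal F_{ww}$ vanishes at no more than one temperature, and $\mathcal F_{ww\theta}<0$ there.

Because $\partial\mathcal F_w/\partial(e^2)=2\nu$, the temperature of the black hole at $w$ falls from $\theta_0(w)$ as $e^2$ grows. A spinodal charge $e_{\rm sp}(w)>0$ therefore exists, and is unique, exactly when

$$
\theta_0'=\frac{2(\nu w^3-1)(\nu w^3+3w^2-3\nu w-1)}{(1+3w^2+2\nu w^3)^2}>0 .
$$

Within $w>w_b$ this defines a half-line. Differentiating $\mathcal F_w=\mathcal F_{ww}=0$ along it gives

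$$
\frac{d(e_{\rm sp}^2)}{dw}=\frac{\mathcal F_{w\theta}\,\mathcal F_{www}}{2\nu\,\mathcal F_{ww\theta}} .
$$

The critical points are the stationary points of $e_{\rm sp}$, and by (3.11) each is a strict maximum. There is thus at most one, and existence was shown above.

At this point $\mathcal F$ has a nondegenerate quartic minimum. Since $\mathcal F_{ww\theta}\neq0$ and $\partial\mathcal F_w/\partial(e^2)\ne0$, the parameters $\theta$ and $e^2$ tune its quadratic and linear terms independently. This is the standard Landau form, with exponents

$$
\tilde\alpha=0,\qquad\beta=\tfrac12,\qquad\gamma=1,\qquad\delta=3 .
$$

These are the values found numerically in [6], and those of the classical charged AdS black hole [20].

It also follows that each charge has at most two spinodal points in $w>w_b$. For charges in $\mathcal S$, the first is a minimum of $\theta(w)$ by (ii), and the second is $w_*$. So at $j=0$ the small black holes form a single branch of positive heat capacity, and the system re-enters the same branch that it left.

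## 4 Quantum inequalities

### 4.1 Quantum Penrose inequality

With $M_{\rm cas}=-1/8\mathcal G_3$, the inequality proposed in [19] is $E+1\ge s^2$. The stronger of the two rotating versions conjectured in [6] is

$$
E+1\ge s^2+\frac{j^2}{4s^2}\qquad\text{when }|j|\le2s^2 . \tag{4.1}
$$

Write $(x)_+=\max(x,0)$. *Every black hole of the family has $s<1$ and satisfies*

$$
E\ge\sqrt{j^2+4s^2(1-s)^2}-(1-s)^2, \tag{4.2}
$$

$$
E\ge s^2+\frac{j^2}{4s^2}\qquad\text{when }j^2\le4s^2(2s-1), \tag{4.3}
$$

$$
E\ge|j|-(1-2|e|)_+^2 . \tag{4.4}
$$

Inequality (4.2) needs no side condition, and it gives

$$
E+1\ge|j|+s(2-s)>|j|+s^2 .
$$

This proves the inequality of [19]. It also proves (4.1), for all $\kappa$ and on the larger range $|j|\le4s^2$. Inequality (4.3) shows that no Casimir shift is needed at large entropy.

For the proof, recall that $E$ is the maximum of (2.11) over $\omega$, at the black hole's own $(s,w)$. Any trial value of $\omega$ therefore gives a lower bound. Take $j\ge0$ and $\omega=\sin\lambda$ with $0\le\lambda\le\pi/2$, and put $Y=\nu w^2s$. Then

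$$
E\ge j\sin\lambda+s^2\cos^2\lambda+Y^2-2Y(1-\Pi),\qquad \Pi=\sqrt{\frac{w^2+\cos^2\lambda}{w^2(1+w^2)}}\,\Big[s(1+w^2)+\frac{e^2}{s}\Big].
$$

Since $Y>0$,

$$
E\ge j\sin\lambda+s^2\cos^2\lambda-(1-\Pi)_+^2 . \tag{4.5}
$$

The Cauchy–Schwarz inequality gives $(w^2+\cos^2\lambda)(1+w^2)\ge w^2(1+\cos\lambda)^2$, so $\Pi\ge s(1+\cos\lambda)$. Hence

$$
E\ge j\sin\lambda+2s(1-s)\cos\lambda-(1-s)^2,
$$

and maximizing over $\lambda$ gives (4.2). Under the condition in (4.3) we may choose $\sin\lambda=j/2s^2$. Then $s\cos\lambda\ge1-s$, so $\Pi\ge1$ and (4.5) becomes (4.3). Finally, $\lambda=\pi/2$ gives $\Pi\ge2|e|$, and hence (4.4).

The bound (4.2) is attained for every pair $(s,j)$ with $0<s<1$ outside the range of (4.3). Take $\chi=0$ and $\rho_+=1$, for which (2.9) gives $\xi=1-s$. Then (2.5) gives

$$
j=\frac{4\bar as(1-s)}{1-\bar a^2},\qquad s(1+\nu)=\sqrt{(1-s)^2+\frac{j^2}{4s^2}},
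$$

with equality in (4.2). The resulting $\nu$ is positive exactly when $j^2>4s^2(2s-1)$. In that range, no bound depending only on $s$ and $j$ can improve on (4.2). In the complementary range, the right side of (4.3) is the classical BTZ mass.

The bound (4.4) is attained for every $\nu$ and every $0<|e|<1/2$. Choose $w$ so that $s=|e|/\sqrt{1+w^2}$ satisfies $\nu w^2s=1-2|e|$, set $\omega=1$, and take $j=2\bar aI$. Then (2.9) holds and $\theta=0$. These are extremal black holes with $\ell_3\Omega_H=1$. In the tensionless limit the $e^2$ term drops out, and (4.4) becomes the BPS bound of Kerr–Newman–AdS [21].

### 4.2 Quantum reverse isoperimetric inequality

The thermodynamic volume is $V_3=\partial M/\partial P_3$, at fixed $S_{\rm gen}$, $Q$, $J$, central charge and couplings [6, 22]. After the Casimir subtraction it becomes $V_{\rm th}=V_3+\pi\nu^2\ell_3^2/2$. The conjecture of [19] is

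$$
\mathcal R_{\mathcal Q}^2\equiv\frac{V_{\rm th}}{\pi\ell_3^2s^2}\ge1 .
$$

*Every black hole of the family, thermally stable or not, satisfies*

$$
\mathcal R_{\mathcal Q}^2>1+\min_{z>0}\left[\nu z+\frac{\nu^2}{8}\Big(z+\frac1z\Big)^2\right]>1+\frac{\nu^2}{2}. \tag{4.6}
$$

*For each $\nu$, the first bound is the exact infimum.*

The variation that defines $V_3$ changes $\ell$ at fixed $G_4$, $g_4$ and $\ell_4=(\ell^{-2}+\ell_3^{-2})^{-1/2}$. The pressure is $P_3=(\ell_4^{-1}-\ell^{-1})/2\pi G_4$, and $d\ln\ell_3=-\nu^{-2}d\ln\ell$. We have $M=\ell E/4G_4$, while $s$ and $j$ scale as $1/\ell\ell_3$ and $e$ scales as $1/\ell$. Since $\mathcal E$ is stationary in $(w,\psi)$, only its explicit dependence contributes:

$$
\frac{2V_{\rm th}}{\pi\ell_3^2}=\big[s\mathcal E_s+j\mathcal E_j+\nu\mathcal E_\nu\big]+\nu^2\big[1+E-s\mathcal E_s-j\mathcal E_j-e\mathcal E_e+\nu\mathcal E_\nu\big].
$$

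In the first bracket, use $j\mathcal E_j=2(1-k^2)I$, and remove the terms linear in $s$ with (2.9). With $z=w/k$, the result is

$$
2s^2\big[1+\nu z(1+k^2)\big]+2\nu z\bar a^2e^2 .
$$

The second bracket equals $(1-\nu w^2s)^2-s^2(1-\omega^2)$. Writing $1-\nu w^2s=1-\xi+skw$ and using (2.9), this is

$$
(1-\xi)^2+2s^2w^2+(1-\bar a^2)e^2 .
$$

The volume is therefore a sum of nonnegative terms:

$$
\frac{V_{\rm th}}{\pi\ell_3^2}=s^2\big[1+\nu z(1+k^2)+\nu^2w^2\big]+\frac{\nu^2}{2}(1-\xi)^2+e^2\Big[\nu z\bar a^2+\frac{\nu^2}{2}(1-\bar a^2)\Big]. \tag{4.7}
$$

Equation (2.9) gives $1-\xi\ge s(z+1/z)/2$, and (4.6) follows.

The minimum in (4.6) occurs where $4z^3=\nu(1-z^4)$, so $z<1$. Take the neutral solutions with a horizon at this $z$. It is the outer horizon, because $N'>0$ for $\rho>1$ when $\chi=0$. As $\bar a\to1$, both $w$ and $k$ tend to zero, and (4.7) approaches the bound.

## 5 Discussion

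We have shown that the two unusual features of the neutral-static quantum BTZ black hole respond differently to charge and rotation. The isolated critical point disappears, as argued in [6, 12]. The re-entrant transition survives at small charges when $\nu>3\sqrt3$, and at suitable finite charges it occurs for every $\nu>0$.

The mechanism is visible in the proof. Small and large black holes each have a maximum temperature, and the barrier at $w_b$ keeps the two maxima apart. As the charges grow, the maximum for small black holes falls until it meets the other. Just before they meet, the large black hole has the lower free energy near its own maximum temperature, but the small one exists at still higher temperatures.

The same mass formula proves the conjectured quantum inequalities for this family, with room to spare. The sharp bounds (4.2)–(4.4) and (4.6) are natural candidates for general statements. We have proved them only for these exact solutions, and not for arbitrary semiclassical initial data.

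There are two further limitations. For $J\ne0$ we have not shown that the critical point is unique or of mean-field type, nor have we excluded transitions in addition to the two that we found. Also, our ensemble contains only the C-metric black holes, as in [6]. As noted in [9], a zeroth-order transition may signal a missing phase. Including other bulk solutions, such as the BTZ black string [1], could change which phase dominates, both here and in the neutral-static case.

## A Weak backreaction and the sign of $\mu$

Set $j=0$ and $y=sw$. Then

$$
\xi=y(1+p),\qquad E=2\xi-3\xi^2-e^2,\qquad 2=y\big(3+2p+w^{-2}\big)+\frac{e^2}{y}. \tag{A.1}
$$

The black hole with $\xi=1/3$ has

$$
y=\frac{1}{3(1+p)},\quad s^2=\frac43y-y^2-e^2,\quad \nu=\frac{ps}{y},\quad \theta=s(1-m)(1+2p),\quad E=\frac13-e^2 . \tag{A.2}
$$

By (4.4), small black holes have $F\ge-(1-2|e|)^2-2\theta s_*$. A charge in $\mathcal S$ therefore lies in $\mathcal R$ if the state (A.2) has $\theta>0$ and

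$$
2\theta(s-s_*)>\frac13-e^2+(1-2|e|)^2 . \tag{A.3}
$$

### A.1 The range of charges at weak backreaction

Fix $0<|e|<y<1/2$. Since $w^{-2}=\nu^2/p^2$, (A.1) has a solution $p$ with a positive limit as $\nu\to0$. Its temperature is

$$
\theta=\frac{p^2}{2\nu}\Big(y-\frac{e^2}{y}\Big)+O(\nu).
$$

On $w\le w_b$, (2.13) gives $\theta=O(\nu^{-1/3})$. So the charge lies in $\mathcal S$ for small $\nu$, and $s_*<1/w_b\to0$.

In (A.2), both $\theta$ and $s$ tend to $\sqrt{1/3-e^2}$. Condition (A.3) becomes $1/3-e^2>(1-2|e|)^2$, which gives (3.8).

### A.2 The restriction $\mu\ge0$

We have $\mu x_1^3=(I-e^2)/\bar\Delta^2$ and $I>|j|/2$. So $\mu>0$ automatically when $|j|\ge2e^2$, and in particular for all neutral black holes.

For $j=0$, $I-e^2=2[\xi(1-\xi)-e^2]$. If $e^2\le2/9$, this is nonnegative for $1/3\le\xi\le2/3$. For $\xi>2/3$ we have $E<0$, so $n<1$, and (3.6) then requires $\mu>0$. Thus the whole lower branch has $\mu\ge0$, and the restriction removes no equilibrium state.

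It remains to show that, for every $\nu$, $\mathcal R$ contains a charge with $j=0$ and $e^2\le2/9$. If the segment $0<e^2\le2/9$ leaves $\mathcal S$, this follows from section 3.3. Otherwise take $e^2=2/9$, and at the hottest state put $\epsilon=e^2/y^2$ and $b=1/m$.

There $AC=L^2$ and $C>L>0$, so $A<L$. By (3.5), this gives $\epsilon<(1-b)(1+p)$. From (A.1),

$$
3+2p+pb+\epsilon=\sqrt{18\epsilon}<\tfrac{17}{8}(1+\epsilon).
$$

The two inequalities imply $7p+9b<2$, and hence $w^{-2}=pb<1/63$. Since $p<2/7$ and $y<2/3$, we obtain $\nu<0.04$ and $s_*<0.085$.

Now let $p$ run over $(0,0.05]$ in (A.2). Then $s>0.31$ and $w^2<1.2$, so $\theta>s$, and $\nu$ takes every value in $(0,0.04]$. The left side of (A.3) exceeds $2(0.31)(0.225)>0.13$, while the right side is below $0.12$. This charge therefore lies in $\mathcal R$.

Charge alone and rotation alone thus each give re-entrance for every $\nu>0$, also when $\mu\ge0$ is imposed.

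## References

[1] R. Emparan, G. T. Horowitz and R. C. Myers, JHEP 01 (2000) 021, hep-th/9912135.

[2] R. Emparan, A. Fabbri and N. Kaloper, JHEP 08 (2002) 043, hep-th/0206155.

[3] R. Emparan, A. M. Frassino and B. Way, *Quantum BTZ black hole*, JHEP 11 (2020) 137, arXiv:2007.15999.

[4] A. Climent, R. Emparan and R. A. Hennigar, arXiv:2404.15148.

[5] Y. Feng, H. Ma, R. B. Mann, Y. Xue and M. Zhang, arXiv:2404.07192.

[6] D. Bhattacharya, R. A. Hennigar, R. B. Mann and M. Zhang, *Charged rotating quantum black holes*, arXiv:2506.19941.

[7] Y. Cao and A. Svesko, *Action integrals for quantum BTZ black holes*, arXiv:2601.21779.

[8] H. Kudoh and Y. Kurita, Phys. Rev. D 70 (2004) 084029, gr-qc/0406107.

[9] A. M. Frassino, J. F. Pedraza, A. Svesko and M. R. Visser, *Reentrant phase transitions of quantum black holes*, Phys. Rev. D 109 (2024) 124040, arXiv:2310.12220.

[10] N. Altamirano, D. Kubizňák and R. B. Mann, Phys. Rev. D 88 (2013) 101502, arXiv:1306.5756.

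[11] S. A. Hosseini Mansoori, J. F. Pedraza and M. Rafiee, Phys. Rev. D 111 (2025) 024012, arXiv:2403.13063.

[12] H.-M. Cui and Z.-Y. Fan, *Critical phenomenon of quantum BTZ black holes*, arXiv:2505.23188.

[13] D. Christodoulou and R. Ruffini, Phys. Rev. D 4 (1971) 3552.

[14] M. M. Caldarelli, G. Cognola and D. Klemm, Class. Quant. Grav. 17 (2000) 399, hep-th/9908022.

[15] J. W. York, Phys. Rev. D 33 (1986) 2092.

[16] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D 60 (1999) 104026, hep-th/9904197.

[17] R. Bousso, A. Shahbazi-Moghaddam and M. Tomašević, Phys. Rev. Lett. 123 (2019) 241301, arXiv:1908.02755.

[18] M. Cvetič, G. W. Gibbons, D. Kubizňák and C. N. Pope, Phys. Rev. D 84 (2011) 024037, arXiv:1012.2888.

[19] A. M. Frassino, R. A. Hennigar, J. F. Pedraza and A. Svesko, *Quantum inequalities for quantum black holes*, arXiv:2406.17860.

[20] D. Kubizňák and R. B. Mann, JHEP 07 (2012) 033, arXiv:1205.0559.

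[21] V. A. Kostelecký and M. J. Perry, Phys. Lett. B 371 (1996) 191, hep-th/9512222.

[22] A. M. Frassino, J. F. Pedraza, A. Svesko and M. R. Visser, Phys. Rev. Lett. 130 (2023) 161501, arXiv:2212.14055.
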